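\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand*{\erfc}{\mathop{\mathrm{erfc}}}
\newcommand*{\re}{\mathop{\mathrm{Re}}}
\newcommand*{\im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{Sharp resolution limit for the weak measurement of arrival time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The weak measurement of one-sided arrivals is known to fail when its duration
  $\Delta t$ is shorter than $\hbar/E$. It is shown that for a free particle a
  randomly chosen postselection delay removes this restriction. The one-sided
  current of all states with energies above $E_0$ can then be measured with any
  duration, any time resolution and any error $\epsilon$. The price is an
  amplification of the detector reading. Its exponent is found in closed form
  and is proved to be optimal among all measurements, weak or strong, that probe
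  the side of the arrival point a fixed number of times. For small $\epsilon$,
  an amplification polynomial in $\ln(1/\epsilon)$ suffices down to the sharp
  threshold $\Delta t=(2\hbar/\pi E_0)\ln(1/\epsilon)$. For
  $\Delta t\le\hbar/E_0$ the logarithm of the least amplification is
  asymptotically $\pi\hbar\ln^2(1/\epsilon)/(8E_0\Delta t)$.
\end{abstract}

\maketitle

\section{Introduction}

The moment at which a particle reaches a given point is recorded routinely in
experiments, yet quantum mechanics assigns no unique observable to it
\cite{Allcock,Kijowski,review}. Many models of its measurement break down on the
same time scale $\hbar/E$, where $E$ is the kinetic energy. This happens for
absorbing potentials \cite{Allcock}, for quantum clocks \cite{AOPRU} and for
sequences of projections \cite{HY}. In each case a fast detector reflects the
particle.

Ruseckas and Kaulakys \cite{RK} avoided the reflection by means of weak
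measurements \cite{AAV}. They weakly measure the projector $P_1$ on the left of
the arrival point and, after a delay $\Delta t$, postselect with the projector
$P_2$ on the right. The outcome is described by the complex arrival probability
\begin{equation}
\Pi_C(t)=\frac{1}{\Delta t}\langle P_1(t)P_2(t+\Delta t)\rangle .
\end{equation}
For a free particle this quantity diverges as $\Delta t^{-1/2}$ at short delays.
It approaches the classical one-sided current only for
\begin{equation}
\label{eq:old}
\Delta t>\hbar/E ,
\end{equation}
which they identified as an inherent limitation of the approach. Halliwell
\emph{et al.\/} \cite{HBLO} later studied the real part as a quasiprobability,
showed how to obtain it at a finite measurement strength, and related its
negativity to backflow.

There are other routes to a fine time resolution. One can renormalize a small
detection probability \cite{HSM,Echanobe}, or condition on the presence of the
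particle at the detector \cite{Lloyd}. Frolov \cite{Frolov} has recently
constructed an arbitrarily precise absorbing detector, which reflects a
momentum-dependent part of the incident wave. An exact uncertainty relation is
also known \cite{Kiukas}, but it concerns the width of the arrival distribution.
To our knowledge, the least duration in which one-sided arrivals can be counted
with a prescribed error has not been determined.

Here we solve this problem for the free particle and for detectors that sense on
which side of the arrival point it is. Condition (\ref{eq:old}) is replaced by a
relation between the duration, the error and the amplification of the reading,
with matching upper and lower bounds on the exponent. The upper bound comes from
the experiment of Ref.~\cite{RK} performed with a random delay. The lower bound
holds for an arbitrary apparatus of this kind. It rests on an extremal problem
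for entire functions of exponential type, and the conformal mapping technique we
use is traditional in such problems \cite{EY1,EY2}. An analogous
$\exp(\mathrm{const}/\Delta t)$ cost is known in the fast control of the
Schr\"odinger equation \cite{Miller}.

Section~\ref{sec:arr} defines the quantity to be measured and the error.
Section~\ref{sec:weak} describes the measurements. The optimal one is
constructed in Sec.~\ref{sec:prob}, with the result in
Eqs.~(\ref{eq:shape}) and (\ref{eq:upper}). The lower bound (\ref{eq:lower}) is
derived and compared with it in Sec.~\ref{sec:limit}. We conclude in
Sec.~\ref{sec:concl}.

\section{\label{sec:arr}One-sided arrivals}

Let the arrival point be $x=0$. For a classical ensemble the arrivals from the
left are counted by the positive current
$\int_0^\infty(p/m)\rho(0,p;t)\,dp$. A free particle crosses the origin once, so
the time integral of this current is the probability that $p>0$. The net current
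$J=d\langle P_2(t)\rangle/dt$ needs only single-time measurements, but it counts
a particle coming from the right with weight $-1$. The difficulty lies in
replacing this weight by zero.

From now on $\Delta t$ is the longest time for which one particle may be
observed, and the units are $\hbar=2m=\Delta t=1$. Thus $H=p^2$,
$P_1=\theta(-x)$, $P_2=\theta(x)$, and $A(t)=e^{iHt}Ae^{-iHt}$. We fix an energy
$E_0>0$ and put
\begin{equation}
\beta=E_0\Delta t/\hbar=k_0^2 .
\end{equation}
A normalized state is called \emph{admissible} if its momentum wave function
$\phi(k)$ is smooth and has compact support in $|k|>k_0$. Both directions of
motion may be present. The letters $C$ and $c$ denote positive absolute
constants.

We describe an operator $A$ by its kernel $a(k_1,k_2)$ between the plane waves
$e^{ikx}$,
\begin{equation}
\langle A(t)\rangle=\frac{1}{2\pi}\iint\phi^*(k_1)\,a(k_1,k_2)\,\phi(k_2)\,
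e^{i\Omega t}\,dk_1dk_2,\qquad \Omega=k_1^2-k_2^2 .
\end{equation}
Suppose that the state is admissible and the kernel is smooth for
$k_1k_2\neq0$. In the variables $k_1^2,k_2^2$ each quadrant gives the Fourier
transform of a smooth function with compact support. Hence
$\langle A(t)\rangle$ decays rapidly, and
\begin{equation}
\label{eq:total}
\int\langle A(t)\rangle\,dt=\int\frac{dk}{2|k|}
\left[\phi^*(k)a(k,k)+\phi^*(-k)a(-k,k)\right]\phi(k).
\end{equation}

The current operator $J(t)=dP_2(t)/dt$ has the kernel $k_1+k_2$ at $t=0$. As the
quantum one-sided current we take
\begin{equation}
J_+(t)=\re\langle J(t)\theta(p)\rangle ,
\end{equation}
with the kernel $\frac12(k_1+k_2)[\theta(k_1)+\theta(k_2)]$. It equals the usual
current for states of positive momentum and vanishes for states of negative
momentum. By Eq.~(\ref{eq:total}) its integral is $\langle\theta(p)\rangle$.

We call a measured distribution $\Pi(t)$ \emph{$\epsilon$-accurate} if, for
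every admissible state, it is integrable and
\begin{equation}
\label{eq:acc}
\left|\int\Pi(t)\,dt-\langle\theta(p)\rangle\right|\le\epsilon .
\end{equation}
For narrow wave packets this is the comparison with the classical current that
leads to Eq.~(\ref{eq:old}). Our lower bound assumes only Eq.~(\ref{eq:acc}).
It therefore applies equally if one prefers another ideal distribution of the
arrivals from the left, such as that of Kijowski \cite{Kijowski}. Our
construction reproduces the shape of $J_+(t)$ as well.

\section{\label{sec:weak}Weak measurement}

In one \emph{run} of the experiment, an apparatus with an arbitrary Hilbert
space is prepared in a state $|\Phi\rangle$. It interacts with the particle at
the times $t+t_1\le\dots\le t+t_n$ through the unitary operators
\begin{equation}
\label{eq:coupling}
P_1\otimes X_j+P_2\otimes Y_j,\qquad j=1,\dots,n .
\end{equation}
The duration obeys $t_n-t_1\le1$. We also require $|t_j|\le2$, so that the run
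takes place near the time $t$. Afterwards an observable $B$ of the apparatus is
read. Since the apparatus has a memory, this description includes strong
measurements, feedback on the later couplings and any processing of the record.

A \emph{scheme} is a probability distribution over runs, independent of $t$ and
of the state of the particle. Its mean reading is the measured distribution
$\Pi(t)$. We characterize the scheme by the gain $G$, the total coupling
strength $\Lambda$ and the noise $\sigma$:
\begin{equation}
G=\sup_{\text{runs}}\|B\|,\qquad
\Lambda=\sup_{\text{runs}}\sum_j\|X_j-Y_j\|,\qquad
\sigma^2=\sup_{\text{admissible states}}(\text{mean square reading}).
\end{equation}
With at most $n$ couplings we have $\Lambda\le2n$, and always $\sigma\le G$.
The standard error of the average of $\mathcal N$ readings is at most
$\sigma/\sqrt{\mathcal N}$. For $n=2$ we also allow an unbounded $B$, provided
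that its domain contains the four vectors obtained from $|\Phi\rangle$ by
applying $X_1$ or $Y_1$ and then $X_2$ or $Y_2$. The experiment of
Ref.~\cite{RK}, with a continuous pointer and a postselection, is of this kind.

We now show how to measure
\begin{equation}
W(t,s)=\langle P_1(t)P_2(t+s)\rangle,\qquad 0\le s\le1 ,
\end{equation}
without a detector-dependent bias. That this can be done at a finite coupling is
known \cite{Vallone,HBLO}. Take a two-level pointer in the state $|0\rangle$.
At the time $t$ rotate it by an angle $\lambda\in(0,\pi/4]$ if $x<0$, and by
$-\lambda$ if $x>0$. The joint state becomes
\[
\cos\lambda\,|\psi\rangle|0\rangle+\sin\lambda\,(P_1-P_2)|\psi\rangle|1\rangle ,
\]
so the state of the particle changes by at most $\sin^2\lambda$ in trace
distance. At the time $t+s$ record zero if the particle is found in $x<0$.
Otherwise read the pointer observable
\begin{equation}
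B_\xi=\frac{e^{i\xi}|1\rangle\langle0|+e^{-i\xi}|0\rangle\langle1|}{2\sin2\lambda}
+\frac{\cos\xi}{2\cos^2\lambda}\,|0\rangle\langle0| .
\end{equation}
The two terms contribute
$\frac12\re[e^{i\xi}\langle(P_1(t)-P_2(t))P_2(t+s)\rangle]$ and
$\frac12\cos\xi\,\langle P_2(t+s)\rangle$. The mean reading is therefore exactly
$\re[e^{i\xi}W(t,s)]$, and $\|B_\xi\|\le2/\sin2\lambda$.

Linear combinations are obtained by random sampling, as is usual for
quasiprobabilities \cite{Pashayan}. Let $\nu$ be a complex measure of total
variation $\|\nu\|$ on the allowed pairs $(\tau,s)$ of starting time and delay.
Draw $(\tau,s)$ from $|\nu|/\|\nu\|$, set $\xi$ equal to the phase of $\nu$, and
multiply the reading by $\|\nu\|$. This gives a scheme with two couplings and
\begin{equation}
\label{eq:sampling}
\Pi(t)=\re\int W(t+\tau,s)\,\nu(d\tau,ds),\qquad
G\le\frac{2\|\nu\|}{\sin2\lambda}.
\end{equation}

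\section{\label{sec:prob}Arrival time probability}

The kernel of $P_1P_2(s)$ was calculated in Sec.~IV of Ref.~\cite{RK}. In our
units it is
\begin{equation}
\label{eq:w}
w_s(k_1,k_2)=\frac{i}{k_2-k_1}\left[e^{i\Omega s}q_s(k_1)-q_s(k_2)\right],
\qquad q_s(k)=\frac12\erfc\bigl(-k\sqrt{is}\bigr),
\end{equation}
where $\sqrt i=e^{i\pi/4}$. For real $k$ and $s>0$ the function $q_s(k)$ is
uniformly bounded, and it tends to zero as $k\to-\infty$. It satisfies
\begin{equation}
\label{eq:dq}
\partial_sq_s(k)=ik\,g_s(k^2),\qquad \partial_kq_s(k)=-2g_s'(k^2),\qquad
g_s(E)=\frac{e^{-i\pi/4-iEs}}{2\sqrt{\pi s}} .
\end{equation}
Since $e^{i\Omega s}g_s(k_1^2)=g_s(k_2^2)$, differentiation of Eq.~(\ref{eq:w})
gives
\begin{equation}
\label{eq:dw}
(\partial_s-i\Omega)w_s=(k_1+k_2)q_s(k_2)+g_s(k_2^2),\qquad
e^{-i\Omega s}\partial_sw_s=(k_1+k_2)q_s(k_1)+g_s(k_1^2).
\end{equation}

For the fixed delay $s=1$ the asymptotic expansion of $\erfc$ yields
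$w_1(k,k)-2k\theta(k)\simeq e^{-ik^2-3i\pi/4}/(2\sqrt\pi\,k^2)$ at large $|k|$.
By Eq.~(\ref{eq:total}) the error of $\re\Pi_C$ thus decreases no faster than
$\beta^{-3/2}$. We shall make the errors of different delays cancel.

Let $\mu(s)$ be an absolutely continuous complex function on $[0,1]$ with
$\mu(1)=0$, and consider
\begin{equation}
\label{eq:pimu}
\Pi_\mu(t)=\re\int_0^1\mu(s)\Bigl\{(\partial_s-\partial_t)[W(t,s)]
+(\partial_s+\partial_t)[W(t-s,s)]\Bigr\}ds .
\end{equation}
The terms in the braces are $\langle J(t)P_2(t+s)\rangle$ and
$\langle P_1(t-s)J(t)\rangle$. They describe the current of the particles that
will be on the right and of those that were on the left. Because $W(t,0)=0$,
integration by parts gives
\[
\Pi_\mu(t)=-\re\int_0^1\Bigl\{\mu'(s)[W(t,s)+W(t-s,s)]
+\mu(s)\,\partial_t[W(t,s)-W(t-s,s)]\Bigr\}ds .
\]
Choose any resolution $\delta\in(0,1]$, and let a superscript $\delta$ denote
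the average over $[t,t+\delta]$. This average turns $\partial_t$ into a finite
difference. Hence $\Pi_\mu^\delta$ has the form (\ref{eq:sampling}), with
\begin{equation}
\label{eq:nu}
\|\nu\|\le2\int_0^1|\mu'|\,ds+\frac4\delta\int_0^1|\mu|\,ds .
\end{equation}

By Eq.~(\ref{eq:dw}) the kernel of the integral in Eq.~(\ref{eq:pimu}) is
symmetric in $k_1$ and $k_2$. Taking the real part of the mean value then
amounts to taking the real part of the kernel. So $\Pi_\mu$ has the kernel
\begin{equation}
\label{eq:kermu}
(k_1+k_2)[u(k_1)+u(k_2)]+f(k_1^2)+f(k_2^2),
\end{equation}
where $u(k)=\re\int_0^1\mu\,q_s(k)\,ds$ and $f(E)=\re\int_0^1\mu\,g_s(E)\,ds$.
From Eq.~(\ref{eq:dq}) and dominated convergence,
\begin{equation}
\label{eq:uf}
u'(k)=-2f'(k^2),\qquad u(-\infty)=0 .
\end{equation}
To reproduce $J_+$ we need $u\approx\theta/2$ and $f\approx0$ for $|k|\ge k_0$.
Thus $f$ must be a band-limited function that is very small above $E_0$ without
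being small below it.

A function with this behavior is supplied by tunneling through a Coulomb
barrier. For $\eta>0$ put
\begin{equation}
y(\rho)=\frac1N\int_{-1}^1h(s)e^{i\rho s}ds,\qquad
h(s)=(1-s^2)\left(\frac{1-s}{1+s}\right)^{i\eta},\qquad
N=\frac{4\pi\eta(1+\eta^2)}{3\sinh\pi\eta}.
\end{equation}
Up to a constant, $\rho^2y$ is the regular Coulomb function $F_1(\eta,\rho)$
\cite{DLMF}. Euler's beta integral gives $y(0)=1$, and $y$ is real because
$h(-s)=h(s)^*$. One integration by parts shows that $y'=O(1/|\rho|)$ at
infinity. Another, with the identity $(1-s^2)h'=-2(s+i\eta)h$, gives
\begin{equation}
\label{eq:ode}
\rho y''+4y'+(\rho-2\eta)y=0 .
\end{equation}

The barrier occupies $0<\rho<2\eta$, and the local decay rate there is
$\kappa(\rho)=\sqrt{2\eta/\rho-1}$. We split the barrier integral at
$\rho=\beta$:
\begin{equation}
\label{eq:Gamma}
S=\int_0^\beta\kappa\,d\rho,\qquad
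\Gamma(\beta,S)=\int_\beta^{2\eta}\kappa\,d\rho=\pi\eta-S .
\end{equation}
As $\eta$ grows from $\beta/2$, the first integral increases from $\pi\beta/2$
to infinity. It therefore determines $\eta$, and hence $\Gamma$, whenever
$\beta\le2S/\pi$. For larger $\beta$ we define $\Gamma=0$. Evaluating the
integrals gives the cycloid
\begin{equation}
\label{eq:cycloid}
\beta=\eta(1-\cos\alpha),\qquad S=\eta(\alpha+\sin\alpha),\qquad
\Gamma=\eta(\pi-\alpha-\sin\alpha),\qquad 0<\alpha\le\pi .
\end{equation}

We need two estimates of $y$. First, Eq.~(\ref{eq:ode}) implies
\[
\frac{d}{d\rho}\left(y^2+\frac{\rho}{\rho-2\eta}\,y'^2\right)
=\frac{14\eta-8\rho}{(2\eta-\rho)^2}\,y'^2\ge0\qquad(\rho\le0).
\]
The expression in parentheses equals $1$ at $\rho=0$, so
\begin{equation}
\label{eq:ysmall}
|y(\rho)|\le1\qquad(\rho\le0).
\end{equation}
Second, $(\rho^4y')'=\rho^3(2\eta-\rho)y$ shows that $y$ is positive and
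increasing on $[0,2\eta]$. On this interval the logarithmic derivative $v$ of
$\rho^2y$ obeys $v'=\kappa^2+2/\rho^2-v^2$. Near $\rho=0$ we have
$v\simeq2/\rho>\kappa$. At a first point where $v=\kappa$ we would have
$(v-\kappa)'=2/\rho^2-\kappa'>0$, which is impossible. Hence $v>\kappa$ on
$(0,2\eta)$. For $S\ge1$ we integrate this inequality from $\rho_1=\beta/S^2$ to
$\beta$. Equation~(\ref{eq:cycloid}) gives
$\sqrt{2\eta\beta}=2\eta\sin(\alpha/2)\le S$, so that
$\int_0^{\rho_1}\kappa\,d\rho\le2\sqrt{2\eta\rho_1}\le2$. Since $y(\rho_1)\ge1$,
we obtain
\begin{equation}
\label{eq:ylarge}
y(\beta)\ge S^{-4}e^{S-2}.
\end{equation}

Now let $0<\epsilon\le1/2$, and let $S_+>4$ be the solution of
\begin{equation}
\label{eq:Splus}
S_+^{-4}e^{S_+-2}=5/\epsilon .
\end{equation}
Suppose first that $\beta\le2S_+/\pi$. We determine $\eta$ from
Eq.~(\ref{eq:Gamma}) with $S=S_+$ and choose
\begin{equation}
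\label{eq:mu}
\mu(s)=\frac{2\sqrt{\pi s}}{NZ}\,e^{i\pi/4+i\beta s}\,h(s),\qquad
Z=4\int_0^\infty y'(\beta-k^2)\,dk .
\end{equation}
To estimate $Z$, note that for $k\ge k_0$ Eq.~(\ref{eq:ysmall}) gives
\begin{equation}
\label{eq:tail}
\left|\int_k^\infty y'(\beta-l^2)\,dl\right|
=\left|\frac{y(\beta-k^2)}{2k}-\int_k^\infty\frac{y(\beta-l^2)}{2l^2}\,dl\right|
\le\frac1k .
\end{equation}
On $[0,k_0]$ the integrand of $Z$ is nonnegative. Multiplying it by $k/k_0$
shows that its integral over this interval is at least $[y(\beta)-1]/(2k_0)$.
Since $y(\beta)\ge5/\epsilon\ge10$ by Eq.~(\ref{eq:ylarge}), we find
\begin{equation}
\label{eq:Z}
Z\ge\frac{2[y(\beta)-3]}{k_0}\ge\frac{5}{\epsilon k_0}.
\end{equation}

The choice (\ref{eq:mu}) gives $f(E)=y(\beta-E)/(2Z)$. By Eq.~(\ref{eq:uf}),
$u'(k)=y'(\beta-k^2)/Z$ and $u(+\infty)=1/2$. Write
$\gamma(k)=u(k)-\theta(k)/2$. Equations~(\ref{eq:ysmall}), (\ref{eq:tail}) and
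(\ref{eq:Z}) then imply
\begin{equation}
\label{eq:errs}
|\gamma(k)|\le\frac{\epsilon k_0}{5|k|},\qquad
|f(k^2)|\le\frac{\epsilon k_0}{10}\qquad(|k|\ge k_0).
\end{equation}
For the size of the weight we use $|h|\le1$, $|h'|\le2(1+\eta)$,
$\beta\le2\eta$ and $1/N\le e^{\pi\eta}/(1+\eta^2)$. With
$k_0\le\sqrt{S_+}$ and Eqs.~(\ref{eq:Splus}) and (\ref{eq:Z}), they give
\begin{equation}
\label{eq:munorm}
\int_0^1\bigl(|\mu|+|\mu'|\bigr)ds\le\frac{C(1+\eta)}{NZ}
\le C\epsilon k_0e^{\pi\eta}\le CS_+^{9/2}e^{\Gamma(\beta,S_+)} .
\end{equation}
If $\beta>2S_+/\pi$, we keep the weight constructed for $\beta=2S_+/\pi$. The
final bound in Eq.~(\ref{eq:munorm}) is unchanged. The bounds (\ref{eq:errs})
also remain valid, because they only become weaker when $k_0$ is raised.

It remains to estimate the error of the distribution. The kernel of
$\Pi_\mu-J_+$ is given by Eq.~(\ref{eq:kermu}) with $\gamma$ in place of $u$.
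Equation~(\ref{eq:total}) yields
\[
\left|\int(\Pi_\mu-J_+)\,dt\right|
\le\sup_{|k|\ge k_0}\left(2|\gamma(k)|+\frac{2|f(k^2)|}{|k|}\right)
\le\frac{3\epsilon}{5}.
\]
For a function $b(k)$ let
$\psi_b(t)=(2\pi)^{-1/2}\int b(k)\phi(k)e^{-ik^2t}dk$. Plancherel's theorem in
the variable $k^2$ gives $\int|\psi_b|^2dt\le\int|b\phi|^2\,dk/|k|$. In this
notation
\[
\Pi_\mu-J_+=2\re\left(\psi_k^*\psi_\gamma+\psi_1^*\psi_{k\gamma+f}\right).
\]
The Schwarz inequality and Eq.~(\ref{eq:errs}) bound
$\int|\Pi_\mu-J_+|\,dt$ by
$\frac25\epsilon\,(\langle|p|\rangle/k_0)^{1/2}+\frac35\epsilon$. Averaging over
$[t,t+\delta]$ increases neither error. Together with
Eqs.~(\ref{eq:sampling}), (\ref{eq:nu}) and (\ref{eq:munorm}), this proves our
first result.

\emph{Let $\beta>0$, $0<\epsilon\le1/2$, $0<\delta\le1$ and
$0<\lambda\le\pi/4$. There is an $\epsilon$-accurate scheme, each run of which
consists of one coupling of strength $\lambda$ and one postselection, such that
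for all admissible states}
\begin{equation}
\label{eq:shape}
\int\bigl|\Pi(t)-J_+^\delta(t)\bigr|\,dt
\le\epsilon\left(\frac{\langle|p|\rangle}{k_0}\right)^{1/2}.
\end{equation}
\emph{Its noise and gain satisfy}
\begin{equation}
\label{eq:upper}
\sigma\le G\le\frac{C\,S_+^{9/2}}{\delta\sin2\lambda}\,e^{\Gamma(\beta,S_+)} .
\end{equation}
Thus neither the duration nor the resolution has to exceed $\hbar/E_0$. A finer
resolution at a fixed duration costs only the factor $1/\delta$.

\section{\label{sec:limit}Resolution limit}

We now show that the exponent $\Gamma$ cannot be reduced. The reason is that the
response of a scheme to a plane wave is an entire function of the momentum. Its
growth is restricted by the duration and its size by the gain.

We say that an operator has \emph{size} at most $M$ if its kernel is entire and
\begin{equation}
\label{eq:size}
|a(k,k)|\le M(1+|k|^2)\,e^{|\im k^2|}\qquad\text{for all complex }k .
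\end{equation}
A time translation multiplies the kernel by $e^{i\Omega t}$ and leaves the size
unchanged. Put $D_s=P_2(s)-P_2=\int_0^sJ(r)\,dr$. Three kinds of operators will
occur.

The first is $D_s$ with $|s|\le2$. Its diagonal is $2ks$, so its size is at most
$C$. The second is $P_1P_2(s)$ with $0\le s\le1$, or its adjoint. Here
Eqs.~(\ref{eq:dq}) and (\ref{eq:dw}) give
\[
w_s(k,k)=\int_0^s\left[2kq_r(k)+g_r(k^2)\right]dr,\qquad
q_r(k)=\frac12+ik\int_0^rg_{r'}(k^2)\,dr' ,
\]
and the size is again at most $C$.

The third is $D_sKD_{s'}$, with a bounded operator $K$ and $0<s,s'\le1$. The
operator $D_s$ maps $e^{ikx}$ to the vector $d_s(k)$ with the momentum wave
function
\[
d_s(k;p)=\frac{e^{i(p^2-k^2)s}-1}{\sqrt{2\pi}\,i(p-k)},
\]
which is entire in $k$. Writing $x_+=\max(x,0)$, we have
\[
2\pi|d_s(k;p)|^2\le e^{2(\im k^2)_+}
\min\left(\frac{4}{|p-k|^2},\;s^2|p+k|^2\right).
\]
We use the first entry for $|p-\re k|>[\sqrt s\,(1+|k|)]^{-1}$ and the second
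otherwise. Each region contributes at most $8\sqrt s\,(1+|k|)$ to the integral
of the minimum. Hence
\begin{equation}
\|d_s(k)\|^2\le\frac8\pi\sqrt s\,(1+|k|)\,e^{2(\im k^2)_+}.
\end{equation}
The kernel of $D_sKD_{s'}$ is $\langle d_s(k_1^*)|K|d_{s'}(k_2)\rangle$. On the
diagonal the two exponential factors combine to $e^{|\im k^2|}$. The size is
therefore at most $C(ss')^{1/4}\|K\|$.

In all three cases the same estimates bound the off-diagonal kernels uniformly
on compact sets. Averaging over runs thus preserves analyticity whenever the
bounds on the sizes have a finite average.

We next reduce an arbitrary run to these operators. The relations $P_i^2=P_i$
and $P_1+P_2=1$ give
\begin{gather}
D_sP_1=P_2(s)D_s,\qquad D_sP_2=P_1(s)D_s,
\label{eq:id1}\\
P_1D_sP_1=D_sP_2(s)D_s,\qquad P_2D_sP_2=-D_sP_1(s)D_s,\qquad
P_1D_sP_2=P_1P_2(s)-D_sP_2(s)D_s .
\label{eq:id2}
\end{gather}
Place the first coupling at time zero for the moment. The mean reading is
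represented by $A=\langle\Phi|V^\dagger BV|\Phi\rangle$, where $V$ is the
time-ordered product of the operators (\ref{eq:coupling}) in the interaction
picture. Let $B$ be bounded. Absorbing $B/\|B\|$ into a neighboring factor, we
write $V^\dagger BV=\|B\|R_1\cdots R_{2n}$ with
\[
R_j=P_1(s_j)\otimes X_j'+P_2(s_j)\otimes Y_j'=R_j^0+D_{s_j}\otimes T_j .
\]
Here $0\le s_j\le1$, the operators $X_j'$ and $Y_j'$ are contractions,
$R_j^0=P_1\otimes X_j'+P_2\otimes Y_j'$, and $T_j=Y_j'-X_j'$. In particular
$\sum_j\|T_j\|\le2\Lambda$. Sorting the terms of the product by the first and
the last occurrence of $D$ gives
\begin{align}
R_1\cdots R_{2n}={}&R_1^0\cdots R_{2n}^0
+\sum_jR_{<j}^0(D_{s_j}\otimes T_j)R_{>j}^0\nonumber\\
&+\sum_{i<j}R_{<i}^0(D_{s_i}\otimes T_i)R_{i+1}\cdots R_{j-1}
(D_{s_j}\otimes T_j)R_{>j}^0 ,
\end{align}
where $R_{<j}^0$ and $R_{>j}^0$ are the products of the factors $R^0$ before and
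after the position $j$.

Every product of factors $R^0$ has the form $P_1\otimes X+P_2\otimes Y$ with
contractions $X$ and $Y$. After taking the mean in $|\Phi\rangle$, the first
term is a combination of $P_1$ and $P_2$. By Eq.~(\ref{eq:id2}) and its adjoint,
the $j$th term of the single sum has size at most $C\|T_j\|$. By
Eq.~(\ref{eq:id1}) and its adjoint, each term of the double sum equals
$D_{s_i}KD_{s_j}$ with $\|K\|\le\|T_i\|\|T_j\|$. Restoring the starting time
$t_1$ replaces $P_1$ and $P_2$ by $P_1-D_{t_1}$ and $P_2+D_{t_1}$. After
averaging over the runs we obtain $\Pi(t)=\langle\bar A(t)\rangle$ with
\begin{equation}
\label{eq:decomp}
\bar A=c_1P_1+c_2P_2+A' ,
\end{equation}
where $c_1,c_2$ are numbers and $A'$ has size at most $M=C(1+\Lambda)^2G$.

For two couplings the same decomposition holds with $M=C\sigma$, even if $B$ is
unbounded. Let $s=t_2-t_1$, and let $|\Phi_{ij}\rangle$ be the final state of
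the apparatus when the particle is on side $i$ at the first coupling and on side
$j$ at the second. Put $\sigma_{ij}=\|B\Phi_{ij}\|$ and
$b_{ij}=\langle\Phi_{ij}|B|\Phi_{ij}\rangle$. The final joint state is
$\sum_{ij}P_j(s)P_i|\psi\rangle|\Phi_{ij}\rangle$, so
\[
A=b_{11}P_1+b_{22}P_2
+D_s\left[(b_{12}-b_{11})P_2(s)+(b_{21}-b_{22})P_1(s)\right]D_s
+\left(b_0P_1D_sP_2+\mathrm{H.c.}\right),
\]
with $b_0=\langle\Phi_{12}|B|\Phi_{22}\rangle-\langle\Phi_{11}|B|\Phi_{21}\rangle$.
We have $|b_{ij}|\le\sigma_{ij}$ and $|b_0|\le\sigma_{11}+\sigma_{22}$. The
contribution of this run to $A'$ therefore has size at most
\begin{equation}
\label{eq:sizetwo}
C\left[\sigma_{11}+\sigma_{22}+\sqrt s\,(\sigma_{12}+\sigma_{21})\right].
\end{equation}

To relate this to $\sigma$, take a state which equals $e^{ik_*x}\chi(x)$ at a
time $\tau$, where the Fourier transform of $\chi$ is smooth with compact
support. It is admissible for large $k_*$. As $k_*\to+\infty$, the probability
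of being on the left at any given time before $\tau$ tends to one, and so does
the probability of being on the right at any given time after $\tau$. The mean
square reading of the run then tends to $\sigma_{11}^2$ if $\tau=3$, to
$\sigma_{22}^2$ if $\tau=-3$, and to $\sigma_{12}^2$ if $t_1<\tau<t_2$. Denoting
the average over runs by a bar, we obtain from Fatou's lemma
\[
\overline{\sigma_{11}^2}\le\sigma^2,\qquad
\overline{\sigma_{22}^2}\le\sigma^2,\qquad
\overline{\sigma_{12}^2\,\mathbf 1_{t_1<\tau<t_2}}\le\sigma^2 .
\]
Integrating the last inequality over $|\tau|<2$ gives
$\overline{s\sigma_{12}^2}\le4\sigma^2$. The limit $k_*\to-\infty$ gives the
same for $\sigma_{21}$. By the Schwarz inequality the average of
(\ref{eq:sizetwo}) is at most $C\sigma$, as claimed.

Suppose now that the scheme is $\epsilon$-accurate with $\epsilon\le10^{-4}$.
For an admissible state of positive momentum, $\Pi(t)$ tends to $c_1$ as
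$t\to-\infty$ and to $c_2$ as $t\to+\infty$. Integrability forces $c_1=c_2=0$.
Applying Eqs.~(\ref{eq:total}) and (\ref{eq:acc}) to narrow packets, we find
that the diagonal of $A'$ is real and obeys
$|a(k,k)-2k\theta(k)|\le2\epsilon|k|$ for real $|k|\ge k_0$. Define
\[
F(k^2)=\tfrac12\left[a(k,k)+a(-k,-k)\right].
\]
This is an entire function of $z=k^2$. It is real on $[\beta,\infty)$, hence on
the whole real axis, and
\begin{equation}
\label{eq:F}
|F(z)|\le M(1+|z|)\,e^{|\im z|},\qquad
|F(x)-\sqrt x|\le2\epsilon\sqrt x\quad(x\ge\beta).
\end{equation}
At $x=\beta$ these inequalities give
\begin{equation}
\label{eq:trivial}
\sqrt\beta\le2M(1+\beta).
\end{equation}

The function $F$ has to imitate the square root without having its branch
point. We turn this into a bound on $M$. Let $S=S_->1$ be the solution of
\begin{equation}
\label{eq:Sminus}
S_-^{3/2}e^{S_-}=3\times10^{-4}/\epsilon ,
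\end{equation}
and assume for the present that $\Gamma=\Gamma(\beta,S)>1$. Take $\eta$ from
Eq.~(\ref{eq:Gamma}) and put $x_1=2\eta-\beta>0$. The formula
$z=\beta-\eta(1-\cos\zeta)$ maps the half-strip $0<\re\zeta<\pi$, $\im\zeta<0$
conformally onto the upper half-plane. Define there
\begin{equation}
\omega(z)=\eta(\zeta+\sin\zeta)-S .
\end{equation}
For $\zeta=\zeta_1-i\zeta_2$ we have $\im z=\eta\sin\zeta_1\sinh\zeta_2$ and
\begin{equation}
\label{eq:reomega}
\re\omega=\eta(\zeta_1+\sin\zeta_1\cosh\zeta_2)-S\ge\im z-S .
\end{equation}
On the boundary, $\re\omega=-S$ for $x\ge\beta$ and $\re\omega=\Gamma$ for
$x\le-x_1$. Between these rays $\omega(x)=\int_\beta^{\beta-x}\kappa\,d\rho$ is
real. Since $\kappa$ decreases, $\kappa(\beta)\le S/\beta$, and so
\begin{equation}
\label{eq:slope}
0\le\omega(x)\le S|x|/\beta\qquad(-x_1\le x\le0).
\end{equation}
At $x=-x_1$ this shows that $x_1>\beta/S$.

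We also need the convergence factor $r(z)=(1+\sqrt{1-z/\beta})^{-6}$, with the
principal branch of the root. It is positive for real $z<\beta$. The root has a
nonnegative real part, so $|r(z)|\le(1+|1-z/\beta|)^{-3}$. The function
\[
I(z)=\bigl[F(z)-\sqrt z\bigr]e^{-\omega(z)}r(z)
\]
is analytic in the upper half-plane and continuous up to the real axis. By
Eqs.~(\ref{eq:F}) and (\ref{eq:reomega}) it is $O(|z|^{-2})$. Its integral along
the real axis therefore vanishes. On $(0,\beta)$ the function $I$ is real, and
on $(-x_1,0)$ its imaginary part comes from $\sqrt z$ alone. Taking the
imaginary part of the integral, we get
\begin{equation}
\label{eq:dual}
\int_{-x_1}^0\sqrt{|x|}\,e^{-\omega(x)}r(x)\,dx
\le\int_\beta^\infty|I|\,dx+\int_{-\infty}^{-x_1}|I|\,dx .
\end{equation}

On $[-\beta/S,0]$ we have $\omega\le1$ by Eq.~(\ref{eq:slope}), and
$r\ge(1+\sqrt2)^{-6}>1/198$. The left side of Eq.~(\ref{eq:dual}) thus exceeds
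$10^{-3}(\beta/S)^{3/2}$. For the right side we use Eqs.~(\ref{eq:F}),
(\ref{eq:trivial}) and (\ref{eq:Sminus}):
\begin{align*}
\int_\beta^\infty|I|\,dx
&\le2\epsilon e^S\int_\beta^\infty\sqrt x\,(\beta/x)^3dx
=\tfrac43\epsilon e^S\beta^{3/2}=4\times10^{-4}(\beta/S)^{3/2},\\
\int_{-\infty}^{-x_1}|I|\,dx
&\le e^{-\Gamma}\int_0^\infty\frac{M(1+x)+\sqrt x}{(1+x/\beta)^3}\,dx
=e^{-\Gamma}\left[\tfrac12M\beta(1+\beta)+\tfrac\pi8\beta^{3/2}\right]
\le2e^{-\Gamma}M\beta(1+\beta).
\end{align*}
It follows that $M(1+\beta)\ge3\times10^{-4}\sqrt\beta\,S^{-3/2}e^{\Gamma}$. If
$\Gamma\le1$, the same inequality follows directly from
Eq.~(\ref{eq:trivial}). This proves our second result.

\emph{Let $\beta>0$ and $0<\epsilon\le10^{-4}$. Every $\epsilon$-accurate
scheme, whatever its apparatus and its number of couplings, satisfies}
\begin{equation}
\label{eq:lower}
(1+\Lambda)^2G\ge\frac{c\sqrt\beta}{(1+\beta)\,S_-^{3/2}}\,
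e^{\Gamma(\beta,S_-)} .
\end{equation}
\emph{For schemes with two couplings, including those with unbounded readings,
the left side may be replaced by the noise $\sigma$.}

Let us compare Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}). Put
$L=\ln(1/\epsilon)$. As $\epsilon\to0$,
\[
S_+=L+4\ln L+O(1),\qquad S_-=L-\tfrac32\ln L+O(1).
\]
The function $\Gamma$ is homogeneous of degree one. For $\beta\le2S/\pi$,
Eq.~(\ref{eq:cycloid}) gives
\begin{equation}
\label{eq:Gprops}
\frac{\partial\Gamma}{\partial S}=\frac\pi\alpha-1,\qquad
\Gamma=\frac{\pi S^2}{8\beta}-S+O(\beta).
\end{equation}
Fix $n\ge2$, and let $G_{\min}$ be the infimum of the gain over all
$\epsilon$-accurate schemes with at most $n$ couplings. Everything said below
about $G_{\min}$ holds also for the least noise of the schemes with two
couplings.

If $\epsilon\to0$ with the ratio $\beta/L$ fixed, the derivative in
Eq.~(\ref{eq:Gprops}) stays bounded. The two results then give
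\begin{equation}
\label{eq:main}
\ln G_{\min}=\Gamma\!\left(\frac{E_0\Delta t}{\hbar},\,\ln\frac1\epsilon\right)
+O\!\left(\ln\ln\frac1\epsilon\right).
\end{equation}
In this limit a gain polynomial in $\ln(1/\epsilon)$ suffices if and only if
\begin{equation}
\label{eq:threshold}
\Delta t\ge\frac{2}{\pi}\,\frac{\hbar}{E_0}\,\ln\frac1\epsilon .
\end{equation}
With any smaller constant than $2/\pi$ the gain grows as a positive power of
$1/\epsilon$. For comparison, a fixed delay needs a duration at least of order
$\epsilon^{-2/3}\hbar/E_0$.

In the region $\Delta t\le\hbar/E_0$, which Eq.~(\ref{eq:old}) excludes, the
second formula of Eq.~(\ref{eq:Gprops}) gives
\begin{equation}
\label{eq:short}
\ln G_{\min}=\frac{\pi\hbar}{8E_0\Delta t}\,\ln^2\frac1\epsilon\,
\left[1+O\!\left(\frac{\ln L}{L}\right)\right]
\end{equation}
as $\epsilon\to0$, uniformly in $\Delta t$. If instead $\epsilon\le10^{-4}$ is
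fixed and $\Delta t\to0$, all limit points of $\beta\ln G_{\min}$ lie between
$\pi S_-^2/8$ and $\pi S_+^2/8$.

\section{\label{sec:concl}Conclusion}

A weak measurement followed by a postselection at a random delay, with the
Coulomb weight (\ref{eq:mu}), yields the one-sided current of a free particle.
The duration, the resolution and the error can all be made as small as desired.
The scale $\hbar/E$ governs the cost of the measurement, whose exponent is the
barrier integral (\ref{eq:Gamma}). No apparatus that probes the side of the
arrival point a fixed number of times has a smaller exponent.
Equation~(\ref{eq:threshold}) is the sharp form of the condition
$\Delta t>\hbar/E$, and Eq.~(\ref{eq:short}) is the price of going below
$\hbar/E$.

As in Ref.~\cite{RK}, the measured distribution is an ensemble average, and it
can be negative for backflow states \cite{Bracken}. The lower bound does not
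cover detectors coupled to other observables of the particle, such as its
momentum. Motion in an external potential has not been treated here.

\end{document}
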